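# A short proof that Marangoni convection realizes every vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vakulenko's theorem says that two-dimensional Marangoni convection with a suitable heat source reproduces any finite-dimensional vector field, up to a small $C^1$ error, on an attracting invariant manifold. We give a short proof based on an energy inequality. It works for every Prandtl number and needs no rescaling of time.

## 1. The result

On $(\mathbb R/2\pi\mathbb Z)\times(0,h)$ consider
$$
\begin{gathered}
v_t+v\cdot\nabla v=\nu\Delta v-\nabla p,\qquad \nabla\cdot v=0,\qquad u_t+v\cdot\nabla u=\Delta u+\eta,\\
v_2=u_y=0\ \ (y=0,h),\qquad \partial_yv_1=-u_x\ \ (y=0),\qquad \partial_yv_1=0\ \ (y=h).
\end{gathered}\tag{1}
$$
As in [V1], the source $\eta(x,y)$ has mean zero, and $v=(\psi_y,-\psi_x)$ with $\psi=0$ on both walls. The mean of $u$ is conserved and does not affect the dynamics. We fix it, as any statement about attraction must.

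**Theorem 1.** *Let $\nu>0$ and $\epsilon>0$. Let $Q$ be a $C^1$ vector field on the closed unit ball $\mathcal B^n$, with $Q(q)\cdot q<0$ for $|q|=1$. There are $h>0$, a smooth $\eta$, and a $C^2$ embedding $Z$ of $\mathcal B^n$ into the phase space of (1) such that:*

1. *$\mathcal M=Z(\mathcal B^n)$ is positively invariant and attracts a neighbourhood of itself exponentially;*
2. *the dynamics on $\mathcal M$ is $dq/dt=Q(q)+\tilde Q(q)$, with $\|\tilde Q\|_{C^1(\mathcal B^n)}<\epsilon$.*

**Previous work.** With $\nu$ large and chosen according to $Q$, and with $\sup|\nabla Q|<1$, this is the main theorem of Vakulenko [V1, Theorem 3.2]. It follows Poláčik's programme of realizing vector fields [P]. The hardest part of its proof locates the complex roots of a dispersion equation as $\nu\to\infty$. The proof also imports a universality theorem for quadratic systems [VGW]. The later treatments I know, [VS] and the Boussinesq analogue [V2], take the same route. For a different problem, Kolmogorov flow, Cadiot [C] gives a computer-assisted proof of chaos.

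I keep Vakulenko's plan. A thin thermal layer makes a sparse set of wavenumbers neutral, and a small $x$-dependent temperature prescribes their linear coupling. Simulating polynomial systems with fast quadratic variables goes back to Korzukhin (see [V1, VGW]). Energy methods for Marangoni convection are classical [D].

**What is new.**

- For an infinitely thin layer of critical strength, the linearization is symmetric and nonnegative in a suitable energy, for every $\nu$. Cauchy–Schwarz and polynomial interpolation then replace the spectral asymptotics (§3).
- One nonlinear interaction, $k+k\to2k$, suffices. It squares an amplitude, and squares generate all polynomials. This replaces [VGW] and §§8–9 of [V1] (§§4–5).
- The reduction in [V1, Lemma 7.1] yields the target field multiplied by a small constant. That suffices for orbital equivalence, but the theorem is stated without this factor. We prove it as stated. Lemma 6 and most of §6 serve only this purpose.

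We quote only textbook parabolic theory and the two general invariant manifold theorems in §2.4.

## 2. Setting

### 2.1. The equation

If $(v,u,p,\eta)$ solves (1) with $x$-period $2\pi m$ and height $h$, then $(mv,mu,m^2p,m^3\eta)(mx,my,m^2t)$ solves it with period $2\pi$ and height $h/m$. So we work with period $2\pi m$ and realize $\gamma(Q+\tilde Q)$, where
$$\gamma=m^{-2}.$$
The integer $m$ is chosen last. All integrals in $x$ are averages over the period.

Take
$$\eta=-\Delta(U+\gamma U_1)+\gamma^2f,\qquad u=U+\gamma U_1+w+\text{const}.$$
Here $U(y)$ is smooth and constant near each wall. The functions $U_1,f$ are smooth, even and $2\pi$-periodic in $x$, and vanish near the walls. Both $f$ and $w$ have mean zero.

Let $H$ and $V$ be the spaces of such pairs $z=(v,w)$ of class $L^2$ and $H^1$, with
$$(z,\tilde z)=\int w\tilde w+\frac2\nu\, v\cdot\tilde v,\qquad (z,\tilde z)_V=\int\nabla w\cdot\nabla\tilde w+2\nabla v:\nabla\tilde v .$$
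Identify $V\subset H\subset V'$, and extend these pairings sesquilinearly. The weak form of (1) is
$$z_t+Az=\gamma Tz+B(z,z)+\gamma^2(0,f),\tag{2}$$
where $Tz=-(0,v\cdot\nabla U_1)$, $B(z,\tilde z)=-(v\cdot\nabla\tilde v,\,v\cdot\nabla\tilde w)$, and
$$(Az,\tilde z)=a(z,\tilde z)=(z,\tilde z)_V-2\int_{y=0}w_x\tilde v_1+\int U'v_2\tilde w.$$

### 2.2. The energy inequality

For $\xi\ne0$, let $V_\xi$ consist of the Fourier modes
$$v=(i\varphi'/\xi,\ \varphi)\,e^{i\xi x},\qquad w=\theta e^{i\xi x},$$
with *profile* $(\varphi,\theta)\in(H^2\cap H^1_0)(0,h)\times H^1(0,h)$. On $V_\xi$,
$$\|\nabla v\|^2=\xi^{-2}\|\varphi''-\xi^2\varphi\|^2=\xi^{-2}\|\varphi''\|^2+2\|\varphi'\|^2+\xi^2\|\varphi\|^2,$$
$$a(z,\tilde z)=(z,\tilde z)_V-2\theta(0)\overline{\tilde\varphi'(0)}+\int_0^h U'\varphi\overline{\tilde\theta}\,dy.$$
These expressions are even in $\xi$, so we take $\xi>0$ in proofs. On the space $V_0$ of $x$-independent states, $a=(\cdot,\cdot)_V$.

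Put
$$\Phi=\frac\xi2\left(\frac{y\cosh\xi(h-y)}{\sinh\xi h}-\frac{h\sinh\xi y}{\sinh^2\xi h}\right),\qquad \Theta=\frac{\cosh\xi(h-y)}{\cosh\xi h}.$$
Since $\Phi''-\xi^2\Phi=-\xi^2\sinh\xi(h-y)/\sinh\xi h$, integration by parts gives
$$(z,(\Phi,0))_V=2\varphi'(0),\qquad (z,(0,\Theta))_V=\theta(0)\,\xi\tanh\xi h.\tag{3}$$
Moreover,
$$d_0:=\xi\tanh\xi h-2\Phi'(0)=\xi\,\frac{\xi h\cosh\xi h-\sinh\xi h}{\cosh\xi h\,\sinh^2\xi h}\ge0.$$

**Lemma 2.** *On $V_\xi$ we have $\|\varphi'\|_\infty\|\theta\|_\infty\le\frac14\|z\|_V^2$ and $\|\varphi'\|_\infty^2\le\xi\|z\|_V^2$.*

*Proof.* By (3) and Cauchy–Schwarz,
$$|\varphi'(0)|^2\le\Phi'(0)\|\nabla v\|^2,\qquad |\theta(0)|^2\,\xi\tanh\xi h\le\|\nabla w\|^2.$$
The same bounds hold for the sup norms. To see this, replace the sine coefficients of $\varphi$ and the cosine coefficients of $\theta$ by their moduli, which leaves the right sides unchanged. Now use $d_0\ge0$ and $2\sqrt2\,\|\nabla v\|\|\nabla w\|\le\|z\|_V^2$. ∎

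### 2.3. The semiflow

By Lemma 2, $a$ is bounded on $V$ and $\operatorname{Re}a(z,z)\ge\frac12\|z\|_V^2-C\|z\|_H^2$. Hence $A$ is sectorial in $V'$, with domain $V$ and compact resolvent, and $\|e^{-tA}\|_{H\to V}\le Ct^{-1/2}$ for $t\le1$ [T, §3.6].

Ladyzhenskaya's inequality gives $\|z\|_{L^4}\le C\|z\|_{V'}^{1/4}\|z\|_V^{3/4}$. So the fractional power space $\mathcal X=D((A+C)^{7/8})$ embeds in $L^4$. Integration by parts shows that $B:L^4\times L^4\to V'$ is bounded. Thus (2) defines a local semiflow on $\mathcal X$, smooth in $(t,z(0))$ for $t>0$ [H, Ch. 3]. We work in $\mathcal X$ and pass to the phase space of [V1] in §7.

Equation (2) commutes with translation by $2\pi$ and with the reflection $x\mapsto-x$, $v_1\mapsto-v_1$. The reflection exchanges $V_\xi$ and $V_{-\xi}$ and preserves profiles. Let $\mathcal X_s$ be the subspace fixed by both symmetries. It is invariant and independent of $m$.

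### 2.4. Standard tools

Let $\mathcal N\subset\mathcal N'$ be locally invariant. We say that $\mathcal N$ *attracts* $\mathcal N'$ near a set if solutions in $\mathcal N'$ satisfy
$$\operatorname{dist}(z(t),\mathcal N)\le Ce^{-ct}\operatorname{dist}(z(0),\mathcal N)$$
for as long as they stay in a fixed neighbourhood of that set.

**Centre manifold theorem** [H, §§6.1–6.2]. Let $A$ be sectorial in a Hilbert space. Suppose that $0$ is a semisimple eigenvalue of finite multiplicity and that the remaining spectrum has real part at least $c>0$. Let $\mathcal F(z,\gamma)$ be smooth on a fractional power space of exponent less than $1$, with $\mathcal F$ and $D\mathcal F$ zero at $(0,0)$. Then there is a $C^4$ map $W(z_0,\gamma)=O(|z_0|^2+\gamma^2)$ from a neighbourhood of $0$ in $\ker A\times\mathbb R$ to the spectral complement of $\ker A$. For small $\gamma$, its graph is locally invariant for $z_t+Az=\mathcal F(z,\gamma)$ and attracts the phase space in a neighbourhood of $0$ independent of $\gamma$.

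**Fenichel's theorem** [F1, F2]. Suppose a smooth field $(0,\mathcal G(q,g))$ on $\mathbb R^n\times\mathbb R^d$ vanishes on a smooth graph $g=Y(q)$, and the eigenvalues of $\partial_g\mathcal G$ have negative real parts there. Consider any field sufficiently $C^3$-close to it near the part of the graph over $|q|\le3$. This field has a locally invariant $C^2$ graph over $|q|<2$, as $C^1$-close to $Y$ as we wish. The new graph attracts $\mathbb R^{n+d}$ near its compact subsets.

**Lemma 3.** *Let $\mathcal M\subset\mathcal N\subset\mathcal N'$, with $\mathcal M$ compact and positively invariant. If, near $\mathcal M$, the set $\mathcal M$ attracts $\mathcal N$ and $\mathcal N$ attracts $\mathcal N'$, then $\mathcal M$ attracts $\mathcal N'$. In particular, solutions in $\mathcal N'$ that start close to $\mathcal M$ stay close forever.*

*Proof.* Let $d_1\ge d_2$ be the distances to $\mathcal M$ and $\mathcal N$. Fix a large $t_0$. For $z(0)\in\mathcal N'$ close to $\mathcal M$,
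$$d_2(z(t_0))\le\tfrac14d_2(z(0)),\qquad d_1(z(t_0))\le\tfrac12d_1(z(0))+Cd_2(z(0)).$$
The second bound follows by Lipschitz comparison with the solution from an almost nearest point of $\mathcal N$. So $d_1+4Cd_2$ is at least halved in each time interval of length $t_0$. ∎

## 3. Making prescribed wavenumbers neutral

Fix a set $K$ of $N$ positive integers.

**Proposition 4.** *There is a compact interval $I\subset(0,\infty)$, with $K$ in its interior, such that for small $\delta>0$ and $h\ge h(\delta)$ one can choose $U$ with the following properties.*

*For $|\xi|\in I$ there are $\lambda(\xi)\ge0$ and $E_\xi,E_\xi^*\in V_\xi$ with $(E_\xi,E^*_\xi)=1$. Their profiles are real. The profiles and $\lambda$ are even and continuous in $\xi$. For $z$ of wavenumber $\xi$ put*
$$X=X_\xi(z)=(z,E_\xi^*),\qquad z^\circ=z-XE_\xi.$$
*For $|\xi|\notin I$ put $X_\xi=0$, $\lambda=0$ and $z^\circ=z$. Then, uniformly in $\xi\in\mathbb R$:*

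**(a)** *$|X_\xi(Az)-\lambda X|\le C\lambda\|z^\circ\|_V$ and $\operatorname{Re}((Az)^\circ,z^\circ)\ge c\|z^\circ\|_V^2-C\lambda^2|X|^2$.*

**(b)** *$\operatorname{Re}\big[X_\xi(Az)\bar X+((Az)^\circ,z^\circ)\big]\ge c\,(\lambda|X|^2+\|z^\circ\|_V^2)$.*

**(c)** *$\lambda(\xi)\ge c\operatorname{dist}(\xi,K)^2$ on $I$. For $k\in K$ we have $AE_k=0$ and $\lambda(\xi)/(\xi-k)^2\to D_k$ as $\xi\to k$. The numbers $D_k$ are positive and distinct.*

**(d)** *For $k\in K$, the profiles of $E_k$ and of a positive multiple of $E_k^*$ are within $C(K,\nu)\delta$, in $H^2\times H^1$, of*
$$\big(\tfrac k2\,ye^{-ky},\ e^{-ky}\big).\tag{4}$$

*Proof.* Write
$$R(t)=\prod_{k\in K}(1-e^{2k}t)^2=1-\sum_{j=1}^{2N}b_j^\infty t^j .$$
Since $R(1)>1$, we have $\sum b_j^\infty<0$. Let $\rho$ be a smooth probability density supported in $(0,1/h)$. Define $U$, up to a constant, by
$$U'=-\frac{2\mu}{y},\qquad \mu(y)=(1-\delta)\rho(y)+\delta\sum_{j=1}^{2N}b_j\,\rho(y-j).$$
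The $b_j$ are fixed in Step 3. Until then assume only $|b_j-b_j^\infty|\le1$ and $\sum b_j\le0$. The constants in Steps 1 and 2 depend only on $K$ and $\nu$.

*Step 1: long and short waves.* Let $\|z\|_V=1$, $\chi(y)=\varphi(y)\overline{\theta(y)}/y$ and $\kappa=\xi+1/h$. Lemma 2 gives $|\chi|\le\frac14$, and
$$\operatorname{Re}a(z,z)=1-2\operatorname{Re}\chi(0)-2\operatorname{Re}\int\chi\mu\,dy .$$
We have $\|\varphi'\|,\|\theta'\|\le1$, $\|\varphi''\|\le\xi$, $\|\varphi'\|_\infty^2\le\xi$, and
$$\|\theta\|_\infty^2\le\|\theta\|^2/h+2\|\theta\|\|\theta'\|\le2\kappa/\xi^2.$$
Therefore, for $1\le y\le2N+1$,
$$|\chi(y)|\le C\sqrt\kappa/\xi,\qquad
|\chi(y)-\chi(0)|\le\sqrt y\,\big(\|\varphi''\|\|\theta\|_\infty+\|\varphi'\|_\infty\|\theta'\|\big)\le C\sqrt\kappa .$$
In the terms containing $b_j$, replace $\chi(y)$ by $0$ or by $\chi(0)$. For small $\delta$ we have $0\le1+\delta\sum b_j\le1$, so
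$$\operatorname{Re}a(z,z)\ge1-\frac12-\frac{1-\delta}2-C\delta\sqrt\kappa\,\min(1,1/\xi).$$
This is at least $\delta/4$ when $h$ is large and $\xi$ lies outside a large interval $I$ depending only on $K$. This fixes $I$ and proves (a) and (b) outside it.

*Step 2: the range $\xi\in I$.* Replacing $\mu$ by the unit mass at $0$ gives the Hermitian form
$$a_0(z,\tilde z)=(z,\tilde z)_V-2\theta(0)\overline{\tilde\varphi'(0)}-2\varphi'(0)\overline{\tilde\theta(0)}.$$
The $C^{1/2}$ norms of $\varphi/y$ and $\theta$ are at most $C\|z\|_V$. Hence $\|a-a_0\|\le C\delta$ when $h\ge\delta^{-2}$.

Let $E^0$ have profile $(\Phi,\Theta)$. By (3), $a_0(z,E^0)=d_0\theta(0)$. On the hyperplane $\Pi=\{\theta(0)=0\}$ we have $a_0=(\cdot,\cdot)_V$. Thus
$$a_0(z,z)=d_0|\theta(0)|^2+\|z-\theta(0)E^0\|_V^2.\tag{5}$$
The Lax–Milgram lemma on $\Pi$ gives unique $E,\tilde E\in E^0+\Pi$ with $a(E,\Pi)=0=a(\Pi,\tilde E)$. Their profiles are real, continuous in $\xi$, and within $C\delta$ of that of $E^0$. Letting $h\to\infty$ in the formulas for $\Phi,\Theta$ gives (d) for $E,\tilde E$.

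With $d=a(E,\tilde E)$ we have
$$a(z,\tilde E)=d\,\theta(0),\qquad a(E,z)=d\,\overline{\theta(0)}.\tag{6}$$
Set $E_\xi=E$, $E_\xi^*=\tilde E/(E,\tilde E)$ and $\lambda=d/(E,\tilde E)$.

If $(z,\tilde E)=0$, then pairing $z-\theta(0)E^0$ with $\tilde E$ gives $|\theta(0)|\le C\|z-\theta(0)E^0\|_V$. So (5) implies, for small $\delta$,
$$\operatorname{Re}a(z^\circ,z^\circ)\ge c\|z^\circ\|_V^2.\tag{7}$$

*Step 3: interpolation.* Test the second identity in (6) with profiles $(\varphi,0)$. By (3), the first component of the profile of $E$ is $\Phi$. Testing with $(0,\Theta)$ then gives
$$d(\xi)=\xi\tanh\xi h-2\int\frac{\Phi\Theta}{y}\,\mu\,dy.$$
This is affine in $b$. For fixed $\delta$ and $h\to\infty$, it converges coefficientwise in $C^2(I)$ to
$$\delta\xi\Big(1-\sum_j b_je^{-2j\xi}\Big).$$
Impose the $2N$ linear equations $d(k)=d'(k)=0$, $k\in K$. In the limit they prescribe the value and derivative of $\sum b_jt^j$ at $N$ distinct nonzero points. This Hermite interpolation problem is nonsingular, and its solution is $b^\infty$.

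So for large $h$ the equations have a solution, and $b\to b^\infty$. Then $d\to\delta\xi R(e^{-2\xi})$ in $C^2(I)$. Since the double zeros are exact,
$$c\delta\operatorname{dist}(\xi,K)^2\le d(\xi)\le C\delta .$$

The squared $H$-norm of (4) on the half-line is proportional to $1/k$. Hence, as $h\to\infty$ and then $\delta\to0$, the numbers $D_k/\delta$ approach a common positive multiple of
$$k^2\prod_{l\in K\setminus\{k\}}(1-e^{2(l-k)})^2 .$$
These are integer Laurent polynomials in $e$ of distinct degrees $4\sum_{l>k}(l-k)$. As $e$ is transcendental, their values are distinct. Together with (6), this proves (c).

Finally, (6) gives
$$X_\xi(Az)=\lambda\big(X+\theta^\circ(0)\big),\qquad
((Az)^\circ,z^\circ)=a(z^\circ,z^\circ)+dX\overline{\theta^\circ(0)}-X_\xi(Az)(E,z^\circ).$$
Since $\lambda\le C\delta$, (7) and Young's inequality give (a) on $I$, with constants independent of $\delta$. For small $\delta$, (a) implies (b). ∎

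## 4. The amplitude equations

By approximation we may assume that $Q$ is polynomial. Since $4st=(s+t)^2-(s-t)^2$, we can evaluate $Q$ using affine operations and some number $J$ of squarings. That is, there are affine maps $L_j,L$ such that
$$g_{2j-1}=L_j(q,g_1,\dots,g_{2j-2}),\qquad g_{2j}=g_{2j-1}^2\qquad(1\le j\le J)\tag{8}$$
implies $Q(q)=L(q,g)$. Write (8) as $g=P(q,g)$, and its solution as $g=Y(q)$. The matrix $\partial_gP$ is strictly lower triangular.

Take
$$K=\{7^j:1\le j\le J+2n\}\cup\{2\cdot7^j:1\le j\le J\}.$$
Base-7 digits show three facts:

- A sum of two elements of $K$ determines the unordered pair.
- Such a sum lies in $K$ only when it is $7^j+7^j$ with $j\le J$.
- A sum of three elements never lies in $K$.

In particular, the numbers $k-l$ for $k>l$ and $k+l$ for $k\ge l$, with $k,l\in K$, are all distinct.

For $X\in\mathbb R^K$ put
$$X\cdot E=\sum_{k\in K}X_k(E_k+E_{-k}),\qquad \mathsf B_k(X)=(B(X\cdot E,X\cdot E),E_k^*).$$
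Also put $T_{kl}=(TE_l,E_k^*)$ for $k,l\in\pm K$. These quantities are real, and $T_{-k,-l}=T_{kl}$.

**Lemma 5.** *For small $\delta$ the following hold.*

1. *For $k=7^j$ with $j\le J$, we have $\mathsf B_k=\alpha_jX_kX_{2k}$ and $\mathsf B_{2k}=\beta_jX_k^2$, where $\beta_j>0$. All other components of $\mathsf B$ vanish.*
2. *For any real matrix $M$ and real number $G$, there is $U_1$ with $T_{kl}=M_{kl}-\frac G2\delta_{kl}$ and $T_{k,-l}=\frac G2\delta_{kl}$ for $k,l\in K$.*
3. *The vector $\mathsf f=\big(((0,f),E_k^*)\big)_{k\in K}\in\mathbb R^K$ can be prescribed arbitrarily.*

*Proof.* (1) The form of $\mathsf B$ follows from the additive relations in $K$. For the profile (4),
$$v\cdot\nabla w=-\tfrac k2e^{2ikx-2ky},\qquad v\cdot\nabla v=\big(-\tfrac{ik}4,0\big)e^{2ikx-2ky}.$$
Pairing $B$ on the half-line with the mode (4) of wavenumber $2k$ gives $\frac18+\frac1{32\nu}>0$. Now use Proposition 4(d).

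(2) Take $U_1=\sum_{j\in\mathbb Z}u_{|j|}(y)e^{ijx}$, a finite sum with real $u_j\in C_c^\infty(0,1)$. Let $(\varphi_l,\theta_l)$ and $(\varphi_k^*,\theta_k^*)$ be the profiles of $E_l$ and $E_k^*$. Integration by parts gives
$$T_{kl}=\int u_{|k-l|}\,\omega_{kl}\,dy,\qquad \omega_{kl}=\tfrac kl\varphi_l'\theta_k^*+\varphi_l(\theta_k^*)'.$$
For the profiles (4) and $k,l\in K$,
$$\omega_{kl}=\tfrac k2(1-2ly)e^{-(k+l)y},\qquad \omega_{k,-k}=-\tfrac k2e^{-2ky}.$$
Each of the families
$$\{\omega_{kk}\}_{k\in K},\qquad\{\omega_{kl},\omega_{lk}\}\ \ (k>l),\qquad\{\omega_{k,-k}\}$$
is linearly independent on $(0,1)$. By (d), this remains true for the actual profiles. The families are paired with the distinct functions $u_0$, $u_{k-l}$ and $u_{2k}$, so the corresponding entries can be prescribed freely. Set all other $u_j$ equal to zero.

(3) Take $f=\sum_{k\in K} f_k(y)\cos kx$ and use $\theta_k^*\ne0$. ∎

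Fix $\delta$, $h$ and $U$ from now on, and let $D=\operatorname{diag}(D_k)$.

## 5. The invariant manifold

### 5.1. The model system

Let $\Lambda$ be large and $\tau>0$ small. Introduce linear coordinates $(q,r,g)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^{2J}$ on $\mathbb R^K$ as follows. For $j\le J$ put
$$X_{7^j}=g_{2j-1},\qquad X_{2\cdot7^j}=\tau\beta_j\,g_{2j}.$$
Group the other $2n$ coordinates into $n$ planes. On the $i$-th plane $D$ is not scalar, so some nonzero vector $x$ is not an eigenvector. Let $(q_i,r_i)$ be coordinates in the basis $x,\ (D-\Lambda)x$. In this basis, the matrix $D^{(i)}$ of $D$ has upper left entry $\Lambda$.

Choose $M$ and $\mathsf f$ so that the field $F(X)=MX+\mathsf B(X)+\mathsf f$ reads
$$\dot q=L(q,g),\qquad \tau\dot r=-r,\qquad \tau\dot g=-g+P(q,g)+\tau^2P_1(g).\tag{9}$$
This is possible by Lemma 5(1): $\mathsf B$ supplies the squares in $P$ and the remainder $P_1$, whose only components are $(P_1)_{2j-1}=\alpha_j\beta_jg_{2j-1}g_{2j}$. Everything else is affine.

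Let $\mathcal K=\{|q|\le1,\ |r|\le1,\ |g-Y(q)|\le1\}$. The next lemma will control perturbations with wavenumbers near $K$.

**Lemma 6.** *Take $\Lambda$ large and then $\tau$ small. There are $c>0$ and a bounded family of positive definite matrices $S_s$, $s\ge1$, such that*
$$\langle S_s(F'(X)-sD)x,x\rangle\le-c|x|^2\qquad(X\in\mathcal K,\ s\ge1).$$

*Proof.* Work in the coordinates $(q,r,g)$. On the $i$-th plane let $\Omega=\operatorname{diag}(0,1/\tau)+sD^{(i)}$. Then
$$\operatorname{tr}\Omega=1/\tau+s\operatorname{tr}D^{(i)},\qquad \det\Omega=s\Lambda/\tau+s^2\det D^{(i)},$$
and all four summands are positive. Use the classical Lyapunov matrix
$$S^{(i)}=\frac{(\det\Omega)\,\mathrm{Id}+(\operatorname{adj}\Omega)^{\top}\operatorname{adj}\Omega}{2\|\Omega\|^2}.$$
It is positive definite, with norm at most $1$. Since $\Omega+\operatorname{adj}\Omega=(\operatorname{tr}\Omega)\mathrm{Id}$,
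$$\langle S^{(i)}\Omega x,x\rangle=\frac{\operatorname{tr}\Omega\,\det\Omega}{2\|\Omega\|^2}\,|x|^2 .$$
If $s\|D^{(i)}\|\le1/\tau$, the fraction is at least $\Lambda/8$. Otherwise it is at least $\operatorname{tr}D^{(i)}\det D^{(i)}/(8\tau\|D^{(i)}\|^3)$, which exceeds $\Lambda/8$ for small $\tau$.

Since $\partial_gP$ is strictly lower triangular, a positive diagonal matrix $\Gamma$ with rapidly decreasing entries, suitably normalized, satisfies $\langle\Gamma(\mathrm{Id}-\partial_gP)x,x\rangle\ge2|x|^2$ on $\mathcal K$. It is independent of $\Lambda,\tau,s$.

Put $S_s=\bigoplus_iS^{(i)}\oplus\tau\Gamma$, and split $x=(x',x'')$ into its $(q,r)$ and $g$ parts. On the $g$ part, $D$ is positive diagonal. So the expression in the lemma is at most
$$-\tfrac\Lambda8|x'|^2-(2-C\tau^2)|x''|^2+C|x'|(|x'|+|x''|),$$
with $C$ independent of $\Lambda,\tau,s$. This is at most $-|x|^2$ for large $\Lambda$ and small $\tau$. ∎

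### 5.2. Reduction

Choose $U_1$ and $f$ by Lemma 5. The number $G$ does not affect $F$. It will be fixed in §6, independently of $m$.

On $\mathcal X_s$, the operator $A$ vanishes on the vectors $X\cdot E$ and preserves the complement $\{X_k(z)=0,\ k\in K\}$. By Proposition 4(b) and (c), its eigenvalues on this complement have positive real part. As $A$ is sectorial with compact resolvent, the centre manifold theorem applies to (2) in $\mathcal X_s$.

The reduced field is $C^4$ in $(X,\gamma)$. Its Taylor polynomial of degree two is $\gamma MX+\mathsf B(X)+\gamma^2\mathsf f$. Replace $X$ by $\gamma X$. On the centre manifold we then have
$$z=\gamma X\cdot E+O(\gamma^2),\qquad \frac{dX}{dt}=\gamma\big(F(X)+O(\gamma)\big),\tag{10}$$
where the last error is measured in $C^3$ on bounded sets.

In the time $\gamma t/\tau$, for small $\tau$ and then large $m$, this field is as $C^3$-close as we wish to
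$$(0,\ -r,\ -g+P(q,g)).$$
The latter vanishes on the graph $(r,g)=(0,Y(q))$, with all transverse eigenvalues equal to $-1$. Fenichel's theorem gives a nearby locally invariant $C^2$ graph $\mathcal S$ over $|q|<2$. Since $L(q,Y(q))=Q(q)$, equations (9) and (10) give on $\mathcal S$
$$dq/dt=\gamma(Q+\tilde Q),$$
with $\|\tilde Q\|_{C^1(\mathcal B^n)}$ as small as we wish. Make it less than $\epsilon$, and small enough that $Q+\tilde Q$ points strictly inward on $|q|=1$.

Let $Z$ parametrize $\mathcal S$ by $q$, and put $\mathcal M=Z(\mathcal B^n)$. Then $\mathcal M$ is positively invariant, and its points have $X\in\mathcal K$. It attracts $\mathcal S$ near $\mathcal M$, because $|q|$ decreases at a definite speed near $|q|=1$. By Lemma 3, applied twice, $\mathcal M$ attracts $\mathcal X_s$ near $\mathcal M$.

## 6. Perturbations that break the symmetry

**Proposition 7.** *For suitable $G$ and all large $m$, the subspace $\mathcal X_s$ attracts $\mathcal X$ near $\mathcal M$.*

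*Proof. Step 1: a linear equation.* Let $\sigma$ be either symmetry from §2.3, and put $\zeta=z-\sigma z$. The symmetries generate a finite group. So $\operatorname{dist}(z,\mathcal X_s)$ is comparable to the sum of the two norms $\|\zeta\|_{\mathcal X}$, and it suffices to show that $\zeta$ decays exponentially. With $\hat z=(z+\sigma z)/(2\gamma)$,
$$\zeta_t+A\zeta=\gamma\mathcal L\zeta,\qquad \mathcal L\zeta=T\zeta+B(\hat z,\zeta)+B(\zeta,\hat z).\tag{11}$$

Let $\|\cdot\|_*$ be the largest $L^4$ norm over the $m$ cells of width $2\pi$. By (10), while $z$ is in a sufficiently small neighbourhood of $\mathcal M$, at each time there is $X\in\mathcal K$ with $\|\hat z-X\cdot E\|_*=O(\gamma)$. Uniformly in $m$,
$$|(B(\hat z,\zeta),\tilde z)|+|(B(\zeta,\hat z),\tilde z)|\le C\|\hat z\|_*\|\zeta\|_V\|\tilde z\|_V.\tag{12}$$
To see this, write $\zeta=(v,w)$ and integrate by parts. Up to constant factors, the four integrands become
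$$(\hat v\cdot\nabla v)\cdot\tilde v,\qquad \hat v\cdot(v\cdot\nabla\tilde v),\qquad \hat w\,v\cdot\nabla\tilde w,\qquad \hat\psi\,(w_x\tilde w_y-w_y\tilde w_x).$$
On each cell, $\|v\|_{L^4}\le C\|\nabla v\|_{L^2}$, because $v_2$ vanishes on the walls and $\int v_1\,dy=0$. The same holds for $\tilde v$. Morrey's inequality gives $\|\hat\psi\|_\infty\le C\|\hat z\|_*$. Apply Hölder's inequality and sum over cells. The same argument bounds $T\zeta=B(\zeta,(0,U_1))$.

*Step 2: the nearly neutral modes.* For $k,l\in\pm K$ put
$$\mathcal J_{kl}(X)=\big(TE_l+B(X\cdot E,E_l)+B(E_l,X\cdot E),\,E_k^*\big),$$
and set $D_{-k}=D_k$. By reflection symmetry, $\mathcal J$ preserves the even vectors ($x_{-k}=x_k$) and the odd vectors ($x_{-k}=-x_k$). By Lemma 5, it acts on even vectors as $F'(X)$. On odd vectors it acts as $\mathcal J_0(X)-G$, with $\mathcal J_0$ independent of $G$.

Fix $G=1+\max_{\mathcal K}\|\mathcal J_0\|$. For an integer $\ell\ne0$, let $H_\ell$ be $S_{\ell^2}$ on even vectors and the identity on odd vectors. Let $H_0=\mathrm{Id}$. These matrices are positive definite and uniformly bounded. By Lemma 6,
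$$\operatorname{Re}\langle H_\ell(\mathcal J(X)-\ell^2D)x,x\rangle\le-c|x|^2\qquad(X\in\mathcal K),\tag{13}$$
provided that $x$ is odd when $\ell=0$.

*Step 3: the energy.* Expand $\zeta=\sum_{\xi\in\mathbb Z/m}\zeta_\xi$, and put $X_\xi=X_\xi(\zeta_\xi)$ and $\zeta^\circ=\sum\zeta_\xi^\circ$. Fix a large integer $\ell_0$, and let $m\gg\ell_0$. For $|\ell|\le\ell_0$ form the blocks
$$x_\ell=(X_{k+\ell/m})_{k\in\pm K}.$$
The block $x_0$ is odd, because $\zeta=z-\sigma z$. Let $\sum'$ run over the wavenumbers outside the blocks, and define
$$\mathcal E=\sum_{|\ell|\le\ell_0}\langle H_\ell x_\ell,x_\ell\rangle+{\sum}'|X_\xi|^2+\|\zeta^\circ\|_H^2,$$
$$\mathsf a^2=\sum_{|\ell|\le\ell_0}|x_\ell|^2,\qquad \mathsf b^2={\sum}'|X_\xi|^2+\|\zeta^\circ\|_V^2 .$$
Below, constants are independent of $\ell_0$ and $m$, and $o(1)$ refers to $m\to\infty$ with $\ell_0$ fixed.

First consider $A$. On the blocks, $\lambda(k+\ell/m)=\gamma(D_k\ell^2+o(1))$, and we use Proposition 4(a). By Young's inequality, its errors cost a fraction of the dissipation $c\|\zeta^\circ\|_V^2$, plus $C\ell_0^4\gamma^2\mathsf a^2$. Off the blocks we use Proposition 4(b), with $\lambda\ge c\gamma\ell_0^2$ when $|\xi|\in I$. Since $\gamma\ell_0^2\le1$, the contribution of $A$ to $\dot{\mathcal E}/(2\gamma)$ is at most
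$$-\sum_{|\ell|\le\ell_0}\operatorname{Re}\langle H_\ell\,\ell^2Dx_\ell,x_\ell\rangle+o(1)\mathsf a^2-c\ell_0^2\mathsf b^2 .$$

Next consider $\mathcal L$. By (12), all terms other than block-to-block interactions total at most $C(\mathsf a+\mathsf b)\mathsf b$. In those interactions, replace $\hat z$ by $X\cdot E$, at a cost of $o(1)\mathsf a^2$. The resulting operator has $2\pi$-periodic coefficients, so it does not couple different values of $\ell$. Its matrix on each block is $\mathcal J(X)+o(1)$, by continuity of the profiles. So $\mathcal L$ contributes at most
$$\sum_{|\ell|\le\ell_0}\operatorname{Re}\langle H_\ell\mathcal J(X)x_\ell,x_\ell\rangle+o(1)\mathsf a^2+C(\mathsf a+\mathsf b)\mathsf b .$$

Adding the two contributions and using (13),
$$\frac{\dot{\mathcal E}}{2\gamma}\le-(c-o(1))\mathsf a^2-c\ell_0^2\mathsf b^2+C(\mathsf a+\mathsf b)\mathsf b .$$
Choose $\ell_0$ large and then $m$ large. The right side is then at most $-c'(\mathsf a^2+\mathsf b^2)$.

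For this fixed $m$, the energy $\mathcal E$ is comparable to $\|\zeta\|_H^2$ and is bounded by a multiple of $\mathsf a^2+\mathsf b^2$. So $\zeta$ decays exponentially in $H$. Finally, $\mathcal L:\mathcal X\to V'$ is bounded uniformly in time. Duhamel's formula for (11) and the singular Gronwall inequality [H, §7.1] give $\|\zeta(t+1)\|_{\mathcal X}\le C_m\|\zeta(t)\|_H$. Hence $\zeta$ decays exponentially in $\mathcal X$. ∎

## 7. Conclusion

*Proof of Theorem 1.* The parameters were chosen in the order
$$K,\ I,\ \delta,\ h,\ \Lambda,\ \tau,\ G,\ \ell_0,\ m.$$
By §5.2, Proposition 7 and Lemma 3, $\mathcal M$ attracts a neighbourhood in $\mathcal X$ exponentially. The scaling of §2.1 restores the period $2\pi$ and turns $\gamma(Q+\tilde Q)$ into $Q+\tilde Q$.

The phase space of [V1] has the stronger norm $(v,u)\in H^1\times H^2$, with Neumann conditions on $u$. The conclusion holds there too. For $t>0$, read (2) as an elliptic equation with $z_t\in\mathcal X\subset H$ given. We obtain successively
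$$z\in V,\qquad\Delta w\in L^{3/2},\qquad\nabla w\in L^6,\qquad\Delta w\in L^2,$$
all with smooth dependence on $z(0)\in\mathcal X$. Thus the time-$t$ map is smooth into the stronger space, and attraction holds in its norm. For small $t>0$, the map $Z|_{\mathcal B^n}$ is the composition of the reduced flow for time $-t$, the map $Z$, and the time-$t$ map. So it is also a $C^2$ embedding into that space. ∎

**Corollary 8** (as in [V1]). *For every $\nu>0$, every compact hyperbolic set of a $C^1$ vector field on a closed manifold occurs in (1), up to orbital topological equivalence.*

*Proof.* Embed the manifold in the interior of some $\mathcal B^n$, with nearest-point projection $\pi$. Extend the given field $Q_0$ by $Q(q)=Q_0(\pi(q))-(q-\pi(q))$ near the manifold, and patch this to $-q$ away from it. The normal directions contract, so the set remains hyperbolic. Compact hyperbolic sets persist, up to orbital equivalence, under $C^1$-small perturbations [KH, §18.2]. Apply Theorem 1. ∎
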